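# Maximizing Submodular Functions with Differential Privacy and Nearly Optimal Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study differentially private maximization of a submodular function whose values change by at most 1 when one person's data changes. For solutions of size $k$, the exponential mechanism has additive error $\tilde O(k/\epsilon)$. This is optimal up to logarithmic factors, but takes exponential time. Efficient algorithms match this error only for decomposable objectives. For general objectives, the best bound has been $\tilde O(k^{1.5}/\epsilon)$ since Mitrovic–Bun–Krause–Karbasi (ICML 2017). We close this gap. For every constant $\alpha>0$, we give efficient $(\epsilon,\delta)$-private algorithms with additive error $\tilde O(k/\epsilon)$ and ratio $1-1/e-\alpha$ for monotone objectives under a cardinality, matroid or knapsack constraint. For non-monotone objectives under a matroid constraint we obtain ratio $1/e-\alpha$. Our approach has parallels with the capped weights and the positivity-based analysis that Ene–Nguyen–Nguyen–Vladu developed for private positive linear programs.

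## 1 Introduction

Submodular functions model diminishing returns. Maximizing one under a constraint is the common core of feature selection, data summarization, facility placement and the choice of public projects. For a monotone function and a cardinality constraint, the greedy algorithm achieves ratio $1-1/e$, and no algorithm making polynomially many value queries achieves a better constant (Nemhauser and Wolsey, 1978). The same ratio is attainable under a matroid or a knapsack constraint (Calinescu et al., 2011; Sviridenko, 2004).

The objective is often computed from personal records, and the selected set can then reveal information about them. Differential privacy limits this leakage, at the price of an additive error. The basic assumption is *low sensitivity*: changing one record changes each value of the objective by at most 1. For solutions with at most $k$ of $n$ elements, the exponential mechanism (McSherry and Talwar, 2007) has error $O(k\log n/\epsilon)$, but it ranges over all feasible sets.

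The study of efficient algorithms began with Gupta et al. (2010). They considered *decomposable* objectives, which are sums of bounded monotone submodular functions, one per person. A person's total marginal gain is then bounded, so the $k$ greedy steps together cost little more privacy than one step. The resulting error is $\tilde O(k/\epsilon)$.

Many objectives do not have this form. Examples include the mutual information used in feature selection and a total utility truncated at a budget. Mitrovic et al. (2017) treated general low-sensitivity objectives by composing $k$ exponential mechanisms, which gives error $\tilde O(k^{1.5}/\epsilon)$. The extra factor $\sqrt k$ has persisted, and Zadicario and Milo (2026) recently pointed out the same gap for knapsack constraints. Is this factor a price of computational efficiency?

In this work we show that it is not: an arbitrarily small constant loss in the ratio suffices to remove it.

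### 1.1 Our contribution

We consider nonnegative submodular objectives of sensitivity 1, given by a value oracle. We write $k$ for the largest size of a feasible set and $\mathsf{OPT}$ for the optimal value. The notation $\tilde O$ hides factors polylogarithmic in $n$, $1/\alpha$ and $1/\delta$.

**Theorem 1** (cf. Theorem 8). *For every $\alpha\in(0,1)$, there is a polynomial-time $(\epsilon,\delta)$-differentially private algorithm for monotone objectives under a cardinality constraint whose output $S$ satisfies*
$$\mathbb E f(S)\ge\Big(1-\frac1e-\alpha\Big)\mathsf{OPT}-\tilde O\Big(\frac{k}{\sqrt\alpha\,\epsilon}\Big).$$

**Theorem 2** (cf. Theorems 15 and 16). *For every $\alpha\in(0,1)$, there are $(\epsilon,\delta)$-differentially private algorithms whose output is a feasible set $S$ with*
$$\mathbb E f(S)\ge(c^*-\alpha)\,\mathsf{OPT}-\tilde O\Big(\frac{k}{\alpha^{1.5}\epsilon}\Big).$$
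*Here $c^*=1-1/e$ for monotone objectives under a matroid or a knapsack constraint, and $c^*=1/e$ for non-monotone objectives under a matroid constraint. The running time is polynomial (in expectation, for the knapsack constraint).*

*Remark 3.* For constant $\alpha$, these additive errors are optimal up to logarithmic factors. Under a cardinality constraint, every $(\epsilon,\delta)$-private algorithm with ratio $c$ has expected additive error $\Omega(ck\log(\epsilon/\delta)/\epsilon)$, provided $n\ge k(e^\epsilon-1)/\delta$ and $c\ge4\delta/(e^\epsilon-1)$ (Chaturvedi et al., 2023). We do not claim that the dependence on $\alpha$ or the non-monotone ratio is optimal. Our results require $\delta>0$, and the question for pure privacy remains open.

**Comparison with Mitrovic et al. (2017) and Zadicario and Milo (2026).** Mitrovic et al. obtain error $\tilde O(k^{1.5}/\epsilon)$ in three settings. Their ratio is $1-1/e$ for a cardinality constraint, $1/2$ for a matroid, and $(1-1/e)/e$ for non-monotone objectives under a cardinality constraint. Zadicario and Milo obtain error $\tilde O(k^{1.5}/\epsilon)$ for a knapsack constraint. For constant $\alpha$ we save a factor $\sqrt k$ in all four cases, and we improve the ratio in the second and third. Taking $\alpha=\Theta(1/k)$ in our cardinality algorithm recovers the exact ratio $1-1/e$ with error $\tilde O(k^{1.5}/\epsilon)$.

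**Comparison with Gupta et al. (2010) and Chaturvedi et al. (2021).** For decomposable objectives, Gupta et al. obtain error $O(k\log n\log(1/\delta)/\epsilon)$ under a cardinality constraint. Chaturvedi et al. extend this to matroids, with ratios $1-1/e-\alpha$ and $1/e-\alpha$. For constant $\alpha$ and $\delta\le1/n$, our cardinality and matroid bounds are also $O(k\log n\log(1/\delta)/\epsilon)$, without decomposability.

**Our technique.** A point of comparison is the private solver for positive LPs of Ene et al. (2026). It repeatedly applies the exponential mechanism to the gradient of a smooth potential, whose weights $\min\{U,\exp(x_i-t)\}$ are capped at $U$. The cap controls the sensitivity. Positivity controls the second-order terms, so that the number of private steps is linear in the width. A pre-processing step then bounds the width. Our analysis has three loosely analogous parts, with weights on the elements of the ground set. Each part needs a new argument, since the data no longer splits into constraints.

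1. *The cap.* A selected element receives weight $U<1$, and we evaluate the multilinear extension at these weights. One record can still change any single marginal value by a constant. However, the squared changes over all elements of a set now sum to $O(1/(U(1-U)))$, whatever the size of the set.

2. *Positivity.* This bound concerns the marginal of each element as if it were added last, whereas privacy depends on its marginal when it was actually added. To connect the two, we let elements arrive in continuous time at rates exponential in their marginals. For a modular objective and no constraint, an element's expected weight is then within a constant factor of a capped exponential of the form above. Submodularity gives all interactions the same sign, and this implies that moving an arrival earlier never lowers the likelihood of a run. We deduce that the second-order privacy loss is linear in a width $W$, the logarithmic range of the clock. It does not depend on the number of selections.

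3. *The width.* We lower the temperature in geometric phases, each of width $\tilde O(1/\alpha)$. The privacy costs of the phases form a geometric series.

### 1.2 Related Work

Rafiey and Yoshida (2020) and Sadeghi and Fazel (2021) give private continuous greedy algorithms for general objectives, with errors that are larger polynomials in $k$ or $n$. Ghazi et al. (2024) obtain nearly optimal error under pure privacy for decomposable objectives. Chaturvedi et al. (2023) study the streaming setting.

Several of our ingredients have precedents. The telescoping of greedy scores in a privacy proof is due to Gupta et al. (2010). Our passage from a leave-one-out bound to a tail bound is modeled on the reverse and forward martingale argument that Aden-Ali et al. (2023) use for i.i.d. samples. Our selections are not exchangeable, and Lemma 9 replaces that property. The utility proofs follow continuous greedy (Calinescu et al., 2011), its measured and thresholded versions (Feldman et al., 2011; Badanidiyuru and Vondrák, 2014), and its private version (Chaturvedi et al., 2021). The knapsack algorithm uses the enumeration of Sviridenko (2004) and the random stopping rule of Liu and Talwar (2019).

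## 2 Preliminaries

### 2.1 Notation

We write $B+e$ for $B\cup\{e\}$, $B-e$ for $B\setminus\{e\}$, and $y^+$ for $\max\{y,0\}$. For a set function $\varphi$, let $\varphi(e\mid B)=\varphi(B+e)-\varphi(B)$. Given a downward-closed family $\mathcal I$, an element $e\notin B$ is *available* for $B$ if $B+e\in\mathcal I$.

From now on $\alpha\in(0,1/10]$ and $\epsilon,\delta\in(0,1)$. Theorems 1 and 2 follow by rescaling $\alpha$. Polynomial time means $\mathrm{poly}(n,1/\alpha,\log(1/\delta))$ oracle calls, real operations, and draws from standard distributions.

### 2.2 Submodular Maximization

Let $V$ be a set of $n$ elements. A function $f:2^V\to\mathbb R_{\ge0}$ is submodular if $f(v\mid A)\ge f(v\mid B)$ whenever $A\subseteq B$ and $v\notin B$. The constraint is public, and we discard elements that are infeasible on their own. Thus $1\le k\le n$. Let $M=\max_{|S|\le1}f(S)$. Then
$$M\le\mathsf{OPT}\le kM,\qquad f(S)\le nM,\qquad f(v\mid S)\le M .$$

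The multilinear extension $F(x)$ is the expected value of $f$ on a set that contains each $v$ independently with probability $x_v$. We use the following known results.

**Theorem 4** (Calinescu et al., 2011; Vondrák, 2013). *There is a randomized polynomial-time procedure $\mathrm{Round}$ that takes a point $x$ in the polytope of a matroid and, without access to $f$, returns an independent set $S$ with $\mathbb E f(S)\ge F(x)$ for every submodular $f$.*

**Lemma 5** (Feige et al., 2011; Buchbinder et al., 2014). *Let $f$ be nonnegative and submodular, and let $S\subseteq V$.*

1. *If $R\subseteq S$ keeps each element of $S$ independently with probability $p$, then $\mathbb E f(R)\ge pf(S)$.*
2. *If a random set $R$ contains each element with probability at most $p$, then $\mathbb E f(S\cup R)\ge(1-p)f(S)$.*

### 2.3 Differential Privacy

Every dataset determines a nonnegative submodular objective, which is also monotone in the monotone problems. The objectives $f,f'$ of neighboring datasets satisfy $|f(S)-f'(S)|\le1$ for all $S$. An algorithm $\mathcal A$ is $(\epsilon,\delta)$-differentially private (DP) if, for all neighbors and all events $\mathcal O$,
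$$\Pr[\mathcal A(f)\in\mathcal O]\le e^\epsilon\Pr[\mathcal A(f')\in\mathcal O]+\delta .$$

If a transcript has densities $P$ and $P'$ under $f$ and $f'$, its *privacy loss* is $\ell=\log(P/P')$. If $\Pr_P[\ell>\epsilon]\le\delta$ for all ordered pairs of neighbors, then the transcript and any post-processing of it are $(\epsilon,\delta)$-DP. The privacy loss of an adaptive sequence of steps is the sum of their conditional losses. Adding Laplace noise $\mathrm{Lap}(1/\epsilon)$ to a quantity of sensitivity 1 gives loss at most $\epsilon$.

### 2.4 Tool: The Capped Extension

Fix a cap $U\in(0,1)$ and an integer $K\ge1$. Let $E=V\times[K]$ consist of $K$ copies of each element, let $m=|E|$, and let $v(e)$ be the element underlying a copy $e$. Let $\Omega\subseteq E$ contain each copy independently with probability $U$. For $B\subseteq E$, define
$$R(B)=v(B\cap\Omega),\qquad G(B)=\mathbb E f(R(B)).$$
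Then $G(B)=F(x^B)$, where $x^B_v=1-(1-U)^{j}$ if $B$ contains $j$ copies of $v$. In particular $x^B_v\le Uj$. For $e\notin B$,
$$G(e\mid B)=U\cdot\mathbb E f\big(v(e)\mid R(B)\big).\tag{1}$$

**Sensitivity.** The cap bounds the total influence of a record on the marginals within a set. The two propositions below are proved in Appendix A.

**Proposition 6.** *Let $G,G'$ be the capped extensions of neighboring objectives, and let $H=G-G'$. For every $B\subseteq E$,*
$$\max_{e\in B}\Big|\frac{H(e\mid B-e)}{U}\Big|\le2,\qquad\sum_{e\in B}\Big(\frac{H(e\mid B-e)}{U}\Big)^2\le\frac1{U(1-U)} .$$

**Evaluation by sampling.** Let $\gamma=\alpha U/(2mn)$ and $N=\lceil2\gamma^{-2}(m+1+\log\frac2{\alpha\delta})\rceil$. We draw independent copies $\Omega_1,\dots,\Omega_N$ of $\Omega$ once, and approximate $G/U$ by
$$g(B)=\frac1{UN}\sum_{l=1}^Nf\big(v(B\cap\Omega_l)\big).$$
The following properties hold for every outcome of the samples, because they hold for each summand.

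- All marginals of $g$ are at most $M/U$.
- If $f$ is monotone, then $g$ is monotone and submodular on $E$.
- For any submodular $f$ and any $A$ disjoint from the layer $V\times\{r\}$, the function $B\mapsto g(A\cup B)$ is submodular on that layer. The same holds for $G$.

Let $C=\frac{3}{U(1-U)}\ge12$. We call two set functions $\varphi,\varphi'$ *close* if the differences $a(e,B)=\varphi(e\mid B)-\varphi'(e\mid B)$ satisfy, for every set $B$,
$$\max_{e\in B}|a(e,B-e)|\le3,\qquad\sum_{e\in B}a(e,B-e)^2\le C.\tag{2}$$

**Proposition 7.** *Fix neighbors $f,f'$, and build $g,g'$ from the same samples. Each of the following holds with probability at least $1-\alpha\delta/2$.*

1. *$|g(B)-G(B)/U|\le\alpha M/(2m)$ for all $B\subseteq E$.*
2. *The functions $g$ and $g'$ are close.*

## 3 Private Algorithm for a Cardinality Constraint

In this section $f$ is monotone, and we maximize $f(S)$ subject to $|S|\le k$. The subroutines and their analysis are reused in the later sections.

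### 3.1 Algorithm

---

**Algorithm 1** Private Algorithm for a Cardinality Constraint

1. Run $\mathrm{Preprocess}(K=2k,\ U=1/2,\ T=1,\ \epsilon,\ \delta)$.
2. Let $B=\mathrm{GreedyOracle}(g,\ \{A\subseteq E:|A|\le2k\},\ \emptyset)$.
3. **Output** $\mathrm{Round}(x^B)$, for the uniform matroid of rank $k$.

$\mathrm{Preprocess}(K,U,T,\epsilon,\delta)$:

4. Build $g$ as in Section 2.4.
5. Let $J=\lceil\log_2(k/U)\rceil$, $L=\log\big(4T(m+J+1)^2/\alpha\big)$, $W=3L/\alpha$, and
$$\xi_0=\frac{96L}{\epsilon}\left(\sqrt{\frac{TL\log(2/\delta)}{\alpha U(1-U)}}+\log\frac2\delta\right).$$
6. Let $\hat M=M+\mathrm{Lap}(2/\epsilon)+\frac2\epsilon\log\frac1\alpha$ and $\xi=\max\{\xi_0,\ \alpha\hat M/k\}$.

$\mathrm{GreedyOracle}(\varphi,\mathcal I,B)$:

7. For $j=J,J-1,\dots,0$: let $\lambda_j=\frac{L}{2^j\xi}$ and $\tau_j=\frac{(2^j-1)\xi}{\alpha}$, and set $B\gets\mathrm{Sweep}(\varphi,\mathcal I,B,\lambda_j,\tau_j)$.
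8. **Return** $B$.

$\mathrm{Sweep}(\varphi,\mathcal I,B,\lambda,\tau)$: set $t=0$ and repeat the following.

9. Let $w(e,B)=\exp(\lambda(\varphi(e\mid B)-\tau))$ for available $e$, and $w(e,B)=0$ otherwise. Let $Z(B)=\sum_ew(e,B)$.
10. Draw $X\sim\mathrm{Exp}(1)$ and set $t\gets t+X/Z(B)$. If $Z(B)=0$ or $t>1$, **return** $B$.
11. Draw $e$ with probability $w(e,B)/Z(B)$ and set $B\gets B+e$.
12. If $t<e^{-W}$, **return** $B$.

---

Line 11 is the exponential mechanism applied to the marginal values. The clock in line 10 ends a sweep once the marginals have fallen to about $\tau$. Line 12 rarely triggers. It limits the logarithmic range of the clock to $W$ on every input, so privacy does not depend on the success of earlier sweeps. The parameter $T$ bounds the number of oracle calls, and $\xi$ is the additive error per selected element. Line 3 is valid because $\sum_vx^B_v\le U|B|\le k$.

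**Theorem 8.** *Algorithm 1 is $(\epsilon,\delta)$-DP, runs in polynomial time, and outputs a set $S$ with $|S|\le k$ and*
$$\mathbb E f(S)\ge\Big(1-\frac1e-7\alpha\Big)\mathsf{OPT}-O\left(\frac{k\log\frac n\alpha}{\epsilon}\left(\sqrt{\frac{\log\frac n\alpha\,\log\frac2\delta}{\alpha}}+\log\frac2\delta\right)\right).$$

### 3.2 Proof of Theorem 8

An oracle call executes lines 9–12 at most $m+J+1$ times, and an evaluation of $g$ uses $N$ queries. This gives the running time.

We call an algorithm *admissible* if it runs Preprocess and afterwards accesses the data only through at most $T$ calls to GreedyOracle of the following form.

- The function is $\varphi(B)=g(A\cup B)-c(B)$ on a subset of $E\setminus A$, where $c$ is modular with nonnegative weights and $\varphi$ is submodular.
- The family $\mathcal I$ is downward closed and contains the starting set.
- The domain of $\varphi$, the starting set, and $A$, $c$, $\mathcal I$ depend only on $\xi$, on the outputs of earlier calls, and on data-independent randomness.

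Algorithm 1 is admissible. Note that if $g,g'$ are close, then so are the corresponding functions $\varphi,\varphi'$.

**Privacy guarantee.** Fix one sweep with starting set $B_0$, a submodular function $\varphi$, and a function $\varphi'$ close to it. Probabilities refer to the run on $\varphi$.

Without line 12, the sweep is a continuous-time Markov chain $B(t)$, $t\in[0,1]$, that moves from $B$ to $B+e$ at rate $w(e,B)$. We call this the *free chain*, and write $p_t(B)=\Pr[B(t)=B]$. By submodularity and downward closure,
$$Z(B)\le Z(B')\quad\text{whenever }B'\subseteq B\in\mathcal I.\tag{3}$$

The first lemma says that no element of the current set is likely to have just arrived.

**Lemma 9.** *For $B_0\subseteq B\in\mathcal I$, $e\in B\setminus B_0$ and $t>0$,*
$$w(e,B-e)\,p_t(B-e)\le\frac{p_t(B)}{t}.$$

*Proof.* The elements of $B\setminus B_0$ can arrive in any order, since $\mathcal I$ is downward closed. In every order, the product of their rates telescopes to
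$$\pi(B)=\exp\big(\lambda(\varphi(B)-\varphi(B_0)-\tau|B\setminus B_0|)\big).$$
For arrival times $\theta\in[0,t]^{B\setminus B_0}$, let $B_\theta(\sigma)=B_0\cup\{e':\theta_{e'}\le\sigma\}$. Integrating the density of a path over the arrival times gives
$$p_t(B)=\pi(B)\int_{[0,t]^{B\setminus B_0}}\exp\Big(-\int_0^tZ(B_\theta(\sigma))\,d\sigma\Big)\,d\theta .$$
By (3), replacing $B_\theta(\sigma)$ with $B_\theta(\sigma)-e$ can only decrease the integrand. The new integrand does not depend on $\theta_e$, and it is the integrand in the formula for $p_t(B-e)$. Therefore
$$p_t(B)\ge\pi(B)\cdot t\cdot\frac{p_t(B-e)}{\pi(B-e)}=t\,w(e,B-e)\,p_t(B-e).\qquad\blacksquare$$

Suppose the sweep adds $e_1,e_2,\dots$, and let $B_i=B_{i-1}+e_i$. Put $a_i=a(e_i,B_{i-1})$ and $Q=\sum_ia_i^2$. Bounding each $a_i^2$ separately would give a bound proportional to the number of steps. The next lemma replaces that number by the width.

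**Lemma 10.** *For $0\le\kappa\le1/9$, we have $\mathbb E e^{\kappa Q}\le e^{3\kappa CW}$.*

*Proof.* Let $t_0=e^{-W}$. In the free chain, let $Q(t)$ be the sum of $a_i^2$ over arrivals in $[t_0,t]$. The sweep either stops after a single arrival before $t_0$, or coincides with the free chain and has no arrival before $t_0$. Hence $Q\le9+Q(1)$.

For $t\ge t_0$, define
$$\nu_t(B)=\mathbb E\big[e^{\kappa Q(t)}\mathbf 1\{B(t)=B\}\big],\qquad\bar\nu_t(B)=(t/t_0)^{2\kappa C}p_t(B).$$
These agree at $t=t_0$. Fix $B$, abbreviate $w_e=w(e,B-e)$ and $a_e=a(e,B-e)$, and let all sums below range over $e\in B\setminus B_0$. The forward equations of the chain give
$$\frac{d}{dt}\nu_t(B)=-Z(B)\nu_t(B)+\sum_ew_ee^{\kappa a_e^2}\nu_t(B-e),$$
$$\frac{d}{dt}\bar\nu_t(B)=-Z(B)\bar\nu_t(B)+\sum_ew_e\bar\nu_t(B-e)+\frac{2\kappa C}{t}\bar\nu_t(B).$$
Since $\kappa a_e^2\le1$, we have $e^{\kappa a_e^2}-1\le2\kappa a_e^2$. By Lemma 9 and (2),
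$$\sum_ew_e\big(e^{\kappa a_e^2}-1\big)\bar\nu_t(B-e)\le\frac{\bar\nu_t(B)}{t}\sum_e2\kappa a_e^2\le\frac{2\kappa C}{t}\bar\nu_t(B).$$
The difference $D_t=\bar\nu_t-\nu_t$ therefore satisfies
$$\frac d{dt}\Big(e^{Z(B)t}D_t(B)\Big)\ge e^{Z(B)t}\sum_ew_ee^{\kappa a_e^2}D_t(B-e).$$
As $D_{t_0}=0$, induction on $|B\setminus B_0|$ shows that $D_t(B)\ge0$ for all $B$ and all $t\ge t_0$. Summing over $B$ at $t=1$ gives $\mathbb E e^{\kappa Q(1)}\le e^{2\kappa CW}$. The lemma follows because $9\le CW$. $\blacksquare$

The *transcript* of a sweep is the list of added elements together with their arrival times. Let $\ell$ be its privacy loss between the runs on $\varphi$ and $\varphi'$.

**Lemma 11.** *If $s\ge1$ and $s\lambda\le1/24$, then $\mathbb E e^{s\ell}\le\exp(12s^2\lambda^2CW)$.*

*Proof.* Let $t_*$ be the time of the first arrival if line 12 triggers, and let $t_*=1$ otherwise. The transcript has density $\prod_iw(e_i,B_{i-1})\cdot\exp\big(-\int_0^{t_*}Z(B(t))\,dt\big)$. If each rate $w(e,B)$ is multiplied by $e^{u(e,B)}$, this density is multiplied by
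$$\Lambda_u=\exp\Big(\sum_iu(e_i,B_{i-1})-\int_0^{t_*}\sum_ew(e,B(t))\big(e^{u(e,B(t))}-1\big)\,dt\Big).$$
Both densities integrate to 1, so $\mathbb E\Lambda_u=1$ for every function $u$. The run on $\varphi'$ corresponds to $u=-\lambda a$. Thus
$$\ell=\lambda\sum_ia_i-\int_0^{t_*}\sum_ew(e,B(t))\big(1-e^{-\lambda a(e,B(t))}\big)\,dt .$$

Now let $y=2s\lambda a$, so that $|y|\le1/4$, and take $u=y-2y^2$. Put $z=y-y^2/2$. Then $|z|\le\frac98|y|\le\frac12$, so $\log(1+z)\ge z-z^2\ge u$. It follows that
$$e^u-1\le y-\frac{y^2}{2}\le2s(\lambda a-\lambda^2a^2)\le2s\big(1-e^{-\lambda a}\big).$$
With $\kappa=8s^2\lambda^2\le1/9$, we have $\sum_iu(e_i,B_{i-1})=2s\lambda\sum_ia_i-\kappa Q$. Hence $e^{2s\ell-\kappa Q}\le\Lambda_u$. By Cauchy–Schwarz and Lemma 10,
$$\mathbb E e^{s\ell}\le\big(\mathbb E e^{2s\ell-\kappa Q}\big)^{1/2}\big(\mathbb E e^{\kappa Q}\big)^{1/2}\le e^{3\kappa CW/2}=\exp(12s^2\lambda^2CW).\qquad\blacksquare$$

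**Lemma 12.** *Every admissible algorithm is $(\epsilon,\delta)$-DP.*

*Proof.* Fix neighbors $f,f'$. Consider the transcript consisting of the samples $\Omega_l$, the value $\hat M$, the data-independent randomness used to choose the calls, and the transcripts of all sweeps. The data-independent parts have no privacy loss. The value $\hat M$ has loss at most $\epsilon/2$, because $M$ has sensitivity 1. By Proposition 7, $g$ and $g'$ are close except with probability $\delta/2$. Condition on such samples and on $\hat M$.

Let $s=\frac4\epsilon\log\frac2\delta\ge1$. Since $\xi\ge\xi_0$, we have $s\lambda_j\le sL/\xi_0\le1/24$. So Lemma 11 applies to each sweep, conditionally on everything before it. Also $\sum_j\lambda_j^2\le\frac43L^2/\xi_0^2$. The total loss $\ell_{\rm tot}$ of the sweeps thus satisfies
$$\log\mathbb E e^{s\ell_{\rm tot}}\le\frac{16\,Ts^2L^2CW}{\xi_0^2}=\frac{144\,Ts^2L^3}{\alpha U(1-U)\xi_0^2}\le\log\frac2\delta .$$
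By Markov's inequality, $\Pr[\ell_{\rm tot}>\epsilon/2]\le\frac2\delta e^{-s\epsilon/2}=\delta/2$. The loss of the whole transcript is therefore at most $\epsilon$, except with probability $\delta$. $\blacksquare$

**Utility Analysis.** During a call to GreedyOracle, let $\mu(B)$ be the maximum of $0$ and the marginals $\varphi(e\mid B)$ of the available elements.

**Lemma 13.** *In an admissible algorithm, with probability at least $1-2\alpha$, the bound of Proposition 7(1) holds and*
$$\alpha M\le k\xi\le\alpha\,\mathsf{OPT}+2k\xi_0.\tag{4}$$
*On this event, the marginals of $g$ and $G/U$ differ by at most $\xi$. Moreover, on this event and conditionally on any history, each oracle call has the following two properties with probability at least $1-\alpha/T$.*

1. *Whenever $e$ is added to $B$, we have $\varphi(e\mid B)\ge(1-\alpha)\mu(B)-\xi$.*
2. *The returned set satisfies $\mu(B)\le\xi$.*

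*Proof.* With probability $1-\alpha$ we have $M\le\hat M\le M+\frac4\epsilon\log\frac1\alpha$. This gives (4), because $\frac{4\alpha}\epsilon\log\frac1\alpha\le\xi_0$. Proposition 7(1) fails with probability at most $\alpha$. When it holds, the error in a marginal is at most $\alpha M/m\le\xi$.

Fix a call, and let $\Delta_j=L/\lambda_j=\alpha\tau_j+\xi$. We bound the probabilities of four bad events in sweep $j$.

(a) *An added element has marginal more than $\Delta_j$ below the largest available marginal.* This has probability at most $me^{-L}$ per iteration.

(b) *An added element has marginal below $\tau_j-\Delta_j$.* An iteration adds a given $e$ with probability at most $\Pr[X\le Z(B)]\cdot w(e,B)/Z(B)\le w(e,B)$. So this event has probability at most $me^{-L}$ per iteration.

(c) *The sweep returns in line 10 with $\mu(B)>\tau_j+\Delta_j$.* By (3), we then had $Z>e^L$ throughout the sweep. The at most $m+1$ variables $X$ that it used must sum to more than $e^L$. By Markov's inequality, this has probability at most $(m+1)e^{-L}$.

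(d) *The sweep starts with $\mu(B)\le\tau_{j+1}+\Delta_{j+1}$ and returns in line 12.* At the start, each rate is at most $\exp(L/\alpha+2L)\le e^{2L/\alpha}$. So this has probability at most $me^{2L/\alpha-W}\le me^{-L}$.

There are $J+1$ sweeps and at most $m+J+1$ iterations. A bad event therefore occurs with probability at most $4(m+J+1)^2e^{-L}=\alpha/T$. Suppose that none occurs.

Initially $\mu(B)\le M/U\le k\xi/(\alpha U)\le\tau_{J+1}$. By (c), (d) and induction, each sweep $j$ ends with $\mu(B)\le\tau_j+\Delta_j$. For $j=0$ this is property 2. By (a) and (b), an element added in sweep $j$ has marginal at least
$$\max\{\mu(B),\tau_j\}-\alpha\tau_j-\xi\ge(1-\alpha)\mu(B)-\xi,$$
which is property 1. $\blacksquare$

We call a run *good* if all conclusions of Lemma 13 hold for all calls. This happens with probability at least $1-3\alpha$.

**Lemma 14.** *The output of Algorithm 1 satisfies $\mathbb E f(S)\ge(1-1/e-7\alpha)\mathsf{OPT}-6k\xi_0$.*

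*Proof.* Consider a good run and an optimal set $O$. While $|B|<2k$, every element of $O$ has an available copy. By submodularity and monotonicity, $\sum_{o\in O}\mathbb E f(o\mid R(B))\ge\mathsf{OPT}-G(B)$. With (1), this gives
$$\mu(B)\ge\frac{\mathsf{OPT}-G(B)}{k}-\xi .$$
If the oracle returns fewer than $2k$ copies, property 2 yields $\mathsf{OPT}-G(B)\le2k\xi$. Otherwise, by property 1, each of the $2k$ steps satisfies
$$G(e\mid B)\ge\frac{g(e\mid B)-\xi}{2}\ge\frac{1-\alpha}{2k}\big(\mathsf{OPT}-G(B)\big)-\frac32\xi .$$
In both cases the final set satisfies
$$\mathsf{OPT}-G(B)\le\Big(1-\frac{1-\alpha}{2k}\Big)^{2k}\mathsf{OPT}+3k\xi\le\Big(\frac1e+\alpha\Big)\mathsf{OPT}+3k\xi.\tag{5}$$
By (4), $G(B)\ge(1-1/e-4\alpha)\mathsf{OPT}-6k\xi_0$. Rounding loses nothing in expectation, by Theorem 4. Since $f\ge0$, runs that are not good cost at most $3\alpha\,\mathsf{OPT}$. $\blacksquare$

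Theorem 8 follows from Lemmas 12 and 14, since $L=O(\log(n/\alpha))$. The first coefficient of $\mathsf{OPT}$ in (5) is at most $1/e+\alpha-\Omega(1/k)$. Taking $\alpha$ to be a small constant multiple of $1/k$ therefore gives the exact ratio $1-1/e$ mentioned in Section 1.1.

## 4 Private Algorithm for a Matroid Constraint

We now maximize $f$ over the independent sets of a matroid of rank $k$, given by an independence oracle. The function $f$ need not be monotone.

### 4.1 Algorithm

---

**Algorithm 2** Private Algorithm for a Matroid Constraint

1. Let $T=\lceil1/\alpha\rceil$. Run $\mathrm{Preprocess}(K=T,\ U=1/T,\ T,\ \epsilon,\ \delta)$. Let $A_0=\emptyset$.
2. For $r=1,\dots,T$:
   - Let $\mathcal I_r$ be the copy of the matroid on the layer $V\times\{r\}$.
   - Let $A_r=A_{r-1}\cup\mathrm{GreedyOracle}\big(B\mapsto g(A_{r-1}\cup B),\ \mathcal I_r,\ \emptyset\big)$.
3. **Output** $\mathrm{Round}(x^{A_T})$.

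---

Here the cap also serves as the step size of continuous greedy. The point $x^{A_T}$ is dominated by the average of the indicator vectors of $T$ independent sets, so it lies in the matroid polytope. No new privacy argument is needed, because Lemma 9 holds for every downward-closed family. The following theorem is proved in Appendix B.

**Theorem 15.** *Algorithm 2 is $(\epsilon,\delta)$-DP, runs in polynomial time, and outputs an independent set $S$ with*
$$\mathbb E f(S)\ge(c^*-10\alpha)\,\mathsf{OPT}-O\left(\frac{k\log\frac n\alpha}{\epsilon}\left(\sqrt{\frac{\log\frac n\alpha\,\log\frac2\delta}{\alpha^3}}+\log\frac2\delta\right)\right),$$
*where $c^*=1-1/e$ if $f$ is monotone, and $c^*=1/e$ in general.*

## 5 Private Algorithm for a Knapsack Constraint

In this section $f$ is monotone and each element has a public cost $c_v\in(0,1]$. The feasible family is $\mathcal I=\{S:c(S)\le1\}$. We use one copy of each element and identify $E$ with $V$.

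### 5.1 Algorithm

---

**Algorithm 3** Private Algorithm for a Knapsack Constraint

1. Let $q=\frac{\alpha}{2(n+1)^3}$, $\epsilon'=\epsilon/6$, $\delta'=q\delta/4$, and $T=\lceil\frac1\alpha\log\frac{2k}\alpha\rceil$.
2. Repeat: let $B=\mathrm{Trial}()$, give it the score $f(B)+\mathrm{Lap}(1/\epsilon')$, and then stop with probability $q$.
3. **Output** the set with the highest score.

$\mathrm{Trial}()$:

4. Run $\mathrm{Preprocess}(K=1,\ U=1-\alpha,\ T,\ \epsilon',\ \delta')$.
5. Draw $Y$ uniformly among the feasible sets of size at most 3. Let $B=Y$ and $b=1-c(Y)$. If $b=0$, **return** $B$.
6. For $r=1,\dots,T$: let $\rho_r=(1-\alpha)^r\cdot2k^2\xi/\alpha$, and set $B\gets\mathrm{GreedyOracle}\big(g-\frac{\rho_r}{b}c,\ \mathcal I,\ B\big)$.
7. **Return** $B$.

---

A trial guesses the three most valuable elements of an optimal solution. It then adds elements whose marginal value covers a decreasing price per unit of cost. The cap is close to 1, so no rounding is needed. Random stopping lets us keep the best of polynomially many trials at a constant-factor cost in $\epsilon$. The analysis is in Appendix C.

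**Theorem 16.** *Algorithm 3 is $(\epsilon,\delta)$-DP, runs in expected polynomial time, and outputs a feasible set $S$ with*
$$\mathbb E f(S)\ge\Big(1-\frac1e-7\alpha\Big)\mathsf{OPT}-O\left(\frac{k\log\frac n\alpha}{\epsilon}\left(\frac{\log\frac n\alpha\,\sqrt{\log\frac n{\alpha\delta}}}{\alpha^{1.5}}+\log\frac n{\alpha\delta}\right)\right).$$

## A Tools: The Capped Extension

*Proof of Proposition 6.* This is Bessel's inequality for the degree-one coefficients on the biased cube. Let $h=f-f'$ and $Y=h(R(B))$, so that $|Y|\le1$. For $e\in B$, let $\omega_e=\mathbf 1\{e\in\Omega\}$ and
$$d_e=\mathbb E[Y\mid\omega_e=1]-\mathbb E[Y\mid\omega_e=0].$$
We have $H(B)=\mathbb EY$ and $H(B-e)=\mathbb E[Y\mid\omega_e=0]$. Hence $H(e\mid B-e)=Ud_e$, and $|d_e|\le2$.

The variables $\chi_e=(\omega_e-U)/\sqrt{U(1-U)}$ are orthonormal, and $\mathbb E[Y\chi_e]=\sqrt{U(1-U)}\,d_e$. Therefore $U(1-U)\sum_{e\in B}d_e^2\le\mathbb EY^2\le1$. $\blacksquare$

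*Proof of Proposition 7.* Fix any $h:2^V\to\mathbb R$. By Hoeffding's inequality and a union bound over $B\subseteq E$,
$$\Big|\frac1N\sum_lh(v(B\cap\Omega_l))-\mathbb Eh(R(B))\Big|\le\gamma\|h\|_\infty\quad\text{for all }B,$$
except with probability $2^{m+1}e^{-N\gamma^2/2}\le\alpha\delta/2$.

For part 1, take $h=f$. The error in $g$ is at most $\gamma nM/U=\alpha M/(2m)$.

For part 2, take $h=f-f'$. Each marginal of $g-g'$ is then within $2\gamma/U\le1/m$ of the corresponding marginal of $H/U$. By Proposition 6, the vector $(a(e,B-e))_{e\in B}$ has entries of absolute value at most 3. Its Euclidean norm is at most
$$\frac1{\sqrt{U(1-U)}}+1\le\frac{1.5}{\sqrt{U(1-U)}}\le\sqrt C.\qquad\blacksquare$$

## B Analysis of Algorithm 2

**Privacy guarantee.** The function in each call is submodular on its layer. So Algorithm 2 is admissible, and Lemma 12 applies. The running time is polynomial, as in Section 3.2.

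**Utility Analysis.** Let $O$ be an optimal set.

**Lemma 17.** *In a good run, for every $r\in[T]$,*
$$\frac{G(A_r)-G(A_{r-1})}{U}\ge(1-\alpha)\Big(\mathbb Ef\big(O\cup R(A_r)\big)-G(A_r)\Big)-5k\xi,$$
*where the expectation is over $\Omega$ only.*

*Proof.* Identify layer $r$ with $V$, and let $e_1,e_2,\dots$ be the at most $k$ elements added in call $r$. For $o\in O$, let $\psi(o)=G(o\mid A_r-o)/U$, where $o$ stands for its copy in layer $r$. By submodularity on the layer, whenever $o$ is available, its marginal in $G/U$ is at least $\psi(o)$.

Let $O'\subseteq O$ consist of the elements that are unavailable when the call ends. Order them as $o_1,o_2,\dots$ by the step at which they become unavailable. The elements unavailable after $i$ steps lie in the span of $e_1,\dots,e_i$, so at most $i$ of them belong to the independent set $O$. Hence the call makes at least $|O'|$ steps, and $o_i$ is available just before step $i$.

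By property 1 of Lemma 13, step $i\le|O'|$ increases $G/U$ by at least $(1-\alpha)\psi(o_i)^+-3\xi$. Every later step changes it by at least $-2\xi$. By property 2, each $o\in O\setminus O'$ has $\psi(o)\le2\xi$. Summing,
$$\frac{G(A_r)-G(A_{r-1})}{U}\ge(1-\alpha)\sum_{o\in O}\psi(o)^+-5k\xi .$$
By (1), $\mathbb Ef(o\mid R(A_r))$ equals $(1-U)\psi(o)$ if $o$ was added in call $r$, and equals $\psi(o)$ otherwise. In both cases it is at most $\psi(o)^+$. Finally, submodularity gives $\sum_{o\in O}f(o\mid R)\ge f(O\cup R)-f(R)$ for every set $R$. $\blacksquare$

*Proof of Theorem 15.* Consider a good run. We have $\mathbb Ef(O\cup R(A_r))\ge\beta_r\mathsf{OPT}$, where $\beta_r=1$ if $f$ is monotone. In general, each element lies in $R(A_r)$ with probability at most $1-(1-U)^r$, so Lemma 5 allows $\beta_r=(1-U)^r$.

Let $\zeta=\alpha\,\mathsf{OPT}+5k\xi$. Since $G\ge0$, Lemma 17 gives
$$(1+U)\,G(A_r)\ge G(A_{r-1})+U(\beta_r\mathsf{OPT}-\zeta).$$
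Unrolling this recurrence and using $UT=1$,
$$G(A_T)\ge\mathsf{OPT}\sum_{r=1}^T\frac{U\beta_r}{(1+U)^{T-r+1}}-\zeta .$$
In the monotone case, the sum equals $1-(1+U)^{-T}\ge1-1/e-U$. In general, since $(1+U)^{-1}\ge1-U$, it is at least $(1-U)^{T+1}\ge(1-U)^2/e\ge1/e-U$.

Using $U\le\alpha$ and (4), we get $G(A_T)\ge(c^*-7\alpha)\mathsf{OPT}-10k\xi_0$. Rounding loses nothing in expectation, and runs that are not good cost at most $3\alpha\,\mathsf{OPT}$. It remains to substitute $T/(\alpha U(1-U))=O(\alpha^{-3})$ and $L=O(\log(n/\alpha))$ into $\xi_0$. $\blacksquare$

## C Analysis of Algorithm 3

The expected number of trials is $1/q$, and each takes polynomial time.

**Privacy guarantee.**

**Lemma 18.** *Algorithm 3 is $(\epsilon,\delta)$-DP.*

*Proof.* A trial is admissible, so by Lemma 12 the set it returns is $(\epsilon',\delta')$-DP. Fix two neighbors. By the characterization of Kairouz et al. (2015), the two laws of this set can each be changed by at most $\delta'$ in total variation so that their ratio lies in $[e^{-\epsilon'},e^{\epsilon'}]$. For the modified trials, the pair (set, score) has densities $P,P'$ with ratio in $[e^{-2\epsilon'},e^{2\epsilon'}]$.

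We now use the calculation of Liu and Talwar (2019). Let $P_>(z)$ be the probability that a modified trial scores higher than the pair $z$. Ties have probability zero, so the best pair has density
$$\sum_{j\ge1}q(1-q)^{j-1}\,j\,P(z)\big(1-P_>(z)\big)^{j-1}=\frac{q\,P(z)}{\big(q+(1-q)P_>(z)\big)^2}.$$
Replacing $P$ with $P'$ changes this by a factor of at most $e^{6\epsilon'}=e^\epsilon$. Undoing the modification changes each output law by at most $\delta'/q$ in total variation. The additive privacy parameter is thus at most $(1+e^\epsilon)\delta'/q\le\delta$. $\blacksquare$

**Utility Analysis.** Let $O$ be an optimal set. Given the function $g$ of a trial, order $O$ greedily, each time taking the element with the largest marginal in $g$. Let $Y^*$ consist of the first three elements, or of all of $O$ if $|O|\le3$. By submodularity, $g(o\mid Y^*)\le g(Y^*)/3$ for all $o\in O\setminus Y^*$.

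**Lemma 19.** *A good trial with $Y=Y^*$ returns a set $B$ with $f(B)\ge(1-1/e-5\alpha)\mathsf{OPT}-4k\xi_0$.*

*Proof.* We first show that
$$g(B)\ge(1-1/e-\alpha)\,g(O)-2k\xi.\tag{6}$$
If $Y=O$, this follows from monotonicity. Otherwise $|Y|=3$ and $0<c(O\setminus Y)\le b$.

Say that call $r$ is *clean* if, when it ends, every $o\in O\setminus B$ satisfies $g(o\mid B)\le\rho_rc_o/b+\xi$. From the end of a clean call $r$ onwards,
$$g(O)-g(B)\le\rho_r+k\xi.\tag{7}$$
For $r=0$, inequality (7) holds from the start with $\rho_0=2k^2\xi/\alpha$, because $g(O)\le2kM\le\rho_0$ by (4). If all calls are clean, then (6) follows from $\rho_T\le k\xi$.

Otherwise, let $r$ be the first call that is not clean. Let $B^*$ be the set when it ends, and let $o$ be a violating element. By property 2 of Lemma 13, $o$ is unavailable, so $c(B^*+o)>1$. List the elements added in calls $1,\dots,r$, and append $o$ as if it were added in call $r$. The list has at most $k$ elements, each of cost at most $b$, and its total cost exceeds $b$.

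Let $\Phi(B)=(g(O)-g(B)-k\xi)^+$. An element $e$ of the list, added to the current set $B$ in call $r'\le r$, satisfies
$$g(e\mid B)\ge\rho_{r'}\frac{c_e}b-\xi\ge(1-\alpha)\frac{c_e}b\,\Phi(B)-\xi .$$
The first inequality is property 1, or the choice of $o$. The second is (7) for $r'-1$. Hence $\Phi(B+e)\le e^{-(1-\alpha)c_e/b}\,\Phi(B)+\xi$, and so
$$\Phi(B^*+o)\le e^{-(1-\alpha)}\big(g(O)-g(Y)\big)+k\xi .$$
Removing $o$ loses at most $g(Y)/3\le e^{-(1-\alpha)}g(Y)$. Thus $g(B^*)\ge(1-e^{-(1-\alpha)})g(O)-2k\xi$, and (6) follows by monotonicity.

By Lemma 5 and Proposition 7(1), $g(O)\ge(1-\alpha)\mathsf{OPT}$. By monotonicity, $f(B)\ge(1-\alpha)g(B)$. Together with (6), these give $f(B)\ge(1-1/e-3\alpha)\mathsf{OPT}-2k\xi$. The lemma now follows from (4). $\blacksquare$

*Proof of Theorem 16.* By Lemma 13, a trial is good and has $Y=Y^*$ with probability $p\ge(1-3\alpha)(n+1)^{-3}\ge q/\alpha$. The algorithm stops without such a trial with probability at most $q/p\le\alpha$.

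Each noise variable in line 2 exceeds $\frac1{\epsilon'}\log\frac1{q\alpha}$ in absolute value with probability $q\alpha$. The expected number of trials is $1/q$, so this happens in some trial with probability at most $\alpha$. Since $f\ge0$, Lemma 19 gives
$$\mathbb Ef(S)\ge\Big(1-\frac1e-7\alpha\Big)\mathsf{OPT}-4k\xi_0-\frac2{\epsilon'}\log\frac1{q\alpha}.$$
Here $\xi_0$ is computed with $\epsilon'$ and $\delta'$. Substituting $T/(\alpha U(1-U))=O(\alpha^{-3}\log(n/\alpha))$, $L=O(\log(n/\alpha))$ and $\log(2/\delta')=O(\log(n/(\alpha\delta)))$ gives the stated bound. $\blacksquare$
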